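\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A central limit theorem for the signature of random knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random knots, signature, Rasmussen invariant, central limit theorem, Goeritz form}
\subjclass[2020]{57K10, 60F05}

\begin{abstract}
Choose the crossings of an arbitrary knot projection by tossing a fair coin. We show that the variance of the signature of the resulting knot is comparable to the genus of the projection, and that the signature is asymptotically normal if and only if this genus tends to infinity. The same holds for Rasmussen's $s$ and Ozsv\'ath and Szab\'o's $\tau$. The proof combines saddle cobordisms and planar separators with a linear signature bound for positive knots. Applications to the star model and to uniformly random knot diagrams are given.
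\end{abstract}
\maketitle

\section{Introduction}
We study the distribution of the \emph{signature} $\sigma$ on knots with random crossings. Let $P$ be a \emph{knot projection}, that is, an oriented generic immersed circle in $S^2$. Its \emph{genus} $g(P)$ is the genus of the surface that Seifert's algorithm builds from it, so
\[2g(P)=\#\{\text{double points}\}-\#\{\text{Seifert circles}\}+1.\]
The \emph{random knot} $K_P$ is obtained by making each double point a positive or a negative crossing, independently and with probability $\frac12$ each. Many models of random knots have this form, with $P$ either fixed or random: the star model~\cite{EHLN}, the billiard table model~\cite{CK}, and the uniform distribution on rooted knot diagrams~\cite{Chapman}. See~\cite{EZ} for a survey.

Since $K_P$ and its mirror image have the same law, $\sigma(K_P)$ has mean zero. Experiments and heuristics indicate that the signature of a random knot behaves like a sum of independent signs; see~\cite[Section~7]{DJLT}. The problem is thus to find the order of $\Var\sigma(K_P)$ and to decide when
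\begin{equation}\label{eq:clt}
\frac{\sigma(K_{P_j})}{\sqrt{\Var\sigma(K_{P_j})}}\longrightarrow\N(0,1)\quad\text{in distribution.}
\end{equation}
We solve it for all projections.

\begin{thm}\label{thm:sig}
There is a constant $c>0$ such that every knot projection $P$ satisfies
\[c\,g(P)\leq\Var\sigma(K_P)\leq 6\,g(P).\]
A sequence $P_j$ of projections of positive genus satisfies~\eqref{eq:clt} if and only if $g(P_j)\to\infty$.
\end{thm}

Only a few properties of the signature enter the proof. Let $g(K)$ and $g_4(K)$ be the Seifert genus and the smooth slice genus of a knot $K$. We call $\nu$ \emph{admissible} if it is a homomorphism from the smooth concordance group to $\R$ with $|\nu|\leq 2g_4$.

\begin{thm}\label{thm:general}
Let $\nu$ be admissible. Then $\Var\nu(K_P)\leq 6g(P)$ for all $P$, and the following hold.
\begin{enumerate}
\item[(i)] Suppose there is $a>0$ with $\nu(K)\geq a\,g(K)$ for all positive knots $K$. Then $\Var\nu(K_P)\geq c\,g(P)$ for all $P$, where $c>0$ depends only on $a$.
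\item[(ii)] If $g(P_j)\to\infty$ and $\liminf_j\Var\nu(K_{P_j})/g(P_j)>0$, then
\[\frac{\nu(K_{P_j})-\E\,\nu(K_{P_j})}{\sqrt{\Var\nu(K_{P_j})}}\longrightarrow\N(0,1)\quad\text{in distribution.}\]
\end{enumerate}
\end{thm}

The invariant $-\sigma$ is admissible~\cite{Murasugi}. It satisfies the hypothesis of~(i) by a theorem of Baader, Dehornoy, and Liechti~\cite{BDL}, which is proved using Goeritz forms. The appendix contains a short version of their argument and deduces Theorem~\ref{thm:sig}. The invariants $s$ and $2\tau$ are admissible and equal $2g$ on positive knots~\cite{Rasmussen,OS,Livingston,Rudolph}. So both of them also have variance comparable to $g(P)$ and are asymptotically normal whenever $g(P)\to\infty$.

The central limit theorems that were previously known for the signature concern diagrams that grow in one direction only. On a braid group with a fixed number of strands, the signature of the closure is a quasimorphism~\cite{GG}, and the limit theorem of Bj\"orklund and Hartnick~\cite{BH} applies. For $2$--bridge knots with given crossing number, Cohen, Lowrance, Madras, and Raanes~\cite{CLMR} found the asymptotic mean of $|\sigma|$ and asked which knot invariants become normally distributed. Baker et al.~\cite{Baker} then proved this for the signature of $2$--bridge knots. For diagrams that grow in two directions, work on limit laws has focused on finite type invariants, which are polynomials of bounded degree in the crossing signs~\cite{EHLN,EZ}. Theorem~\ref{thm:sig} requires no bound on the width of the projection and no regularity.

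Here are two applications. For coprime $p$ and $q$, let $P_{p,q}$ be the projection of the closure of the $p$--braid $(a_1\cdots a_{p-1})^q$. The star model is the case $q=2p+1$.

\begin{corollary}\label{cor:torus}
There is a constant $\kappa>0$ such that $\sigma(K_{P_{p,q}})/\sqrt{pq}$ converges in distribution to $\N(0,\kappa)$ as $\min(p,q)\to\infty$. The same is true for $s$ and $\tau$, each with its own constant.
\end{corollary}

\begin{corollary}\label{cor:uniform}
Let $K_n$ be the knot given by a uniformly random rooted knot diagram with $n$ crossings, and let $v_n$ be the variance of $\sigma(K_n)$ conditional on the projection. Then $\E|\sigma(K_n)|$ lies between two positive multiples of $\sqrt n$ for large $n$, and $\sigma(K_n)/\sqrt{v_n}$ converges in distribution to $\N(0,1)$.
\end{corollary}

\begin{remark}
We do not know the value of $\kappa$. Nor do we know whether $v_n/n$ converges to a constant, which is a question about random plane curves. Our results do not cover models with dependent crossing signs, such as the Petaluma model or the uniform distribution on knot types of given crossing number.
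\end{remark}

The proof of Theorem~\ref{thm:general} is in Section~\ref{sec:main}, and its plan is as follows. A standard way to estimate the signature is to cut a diagram into pieces by saddle moves, with an error proportional to the number of cuts; see e.g.~\cite[Appendix~A]{Feller}. If $N$ crossings are cut into pieces of bounded size, the pieces are independent. However, the error bound is then of order $N$, while the fluctuations we are after have order $\sqrt N$. We show that the error nevertheless has negligible variance.

To state the tool for this, let $A$ be a set of vertices of a graph, and let $\partial A$ be the set of edges with exactly one endpoint in $A$. For a function $F$ of variables indexed by the vertices, let $\osc_AF$ be the largest change of $F$ that can be caused by changing only the variables in $A$.

\begin{prop}\label{prop:variance}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $G$ be a planar graph with $N$ vertices, all of degree at most $4$. Let $\cQ$ be a partition of its vertex set with $\sum_{Q\in\cQ}|\partial Q|\leq\delta N$. Let $F$ be a real function of independent, finitely valued random variables $x_v$, one for each vertex $v$. If
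\[\osc_AF\leq|\partial A|\quad\text{for all }Q\in\cQ\text{ and all }A\subseteq Q,\]
then $\Var F\leq\epsilon N$.
\end{prop}

The mechanism behind Proposition~\ref{prop:variance} is not new. In the plane, Gaussian fluctuations of a region are as large as its perimeter, so they are incompatible with a deterministic bound by the perimeter. This idea is due to Aizenman and Wehr~\cite{AW}. Su~\cite{Su} recently proved central limit theorems for the planar travelling salesman problem and the two-dimensional Anderson model by showing that the error made in subdividing a square has negligible variance. Proposition~\ref{prop:variance} is the counterpart for arbitrary planar graphs, and we prove it in full in Section~\ref{sec:variance}. The two corollaries are proved in Section~\ref{sec:examples}.

\section{Setup: Saddle moves, twist boxes, and separators}\label{sec:setup}
Throughout, $\nu$ is an admissible invariant.

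\subsection{Saddle moves}
All saddle moves respect orientations. Suppose two knots are related by $m$ saddle moves. The corresponding cobordism has no local minima, so it is connected, and its genus is $m/2$. Hence the values of $\nu$ on the two knots differ by at most $m$.

The next lemma says that the effect of changing crossings in a region hardly depends on what lies outside that region.

\begin{lemma}\label{lem:exchange}
Let $D$ and $D'$ be oriented knot diagrams that coincide on a compact subsurface $\Sigma\subset S^2$ whose boundary meets them transversally in $2k\geq2$ points. Let $\widetilde D$ and $\widetilde D'$ arise from $D$ and $D'$ by the same crossing changes inside $\Sigma$. Then
\[\bigl|\nu(D)-\nu(\widetilde D)-\nu(D')+\nu(\widetilde D')\bigr|\leq 6k.\]
\end{lemma}
\begin{proof}
Each circle of $\partial\Sigma$ separates $S^2$, so the diagram crosses it equally often in both directions. As long as the circle meets the diagram, it therefore contains two consecutive intersection points with opposite directions. A saddle move along the arc between them removes both. Thus $k$ saddle moves make the diagram disjoint from $\partial\Sigma$, and the result is the split union of a link drawn inside $\Sigma$ and a link drawn outside $\Sigma$.

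Use the same saddle moves for all four diagrams. They turn $D$, $\widetilde D$, $D'$, and $\widetilde D'$ into split unions of the form $L\sqcup M$, $\widetilde L\sqcup M$, $L\sqcup M'$, and $\widetilde L\sqcup M'$, respectively. So each of $D\sqcup\widetilde D'$ and $\widetilde D\sqcup D'$ becomes $L\sqcup\widetilde L\sqcup M\sqcup M'$ after $2k$ saddle moves. It follows that the knots $D\#\widetilde D'$ and $\widetilde D\#D'$ are related by $4k+2\leq6k$ saddle moves. The claim follows from the additivity of $\nu$.
\end{proof}

\subsection{Twist boxes}\label{sec:boxes}
A projection of small genus can have many double points. We group them so that the number of random variables is comparable to the genus. If $g(P)=0$, then $K_P$ is the unknot, so we assume $g:=g(P)\geq1$.

A nugatory double point can be removed by turning over one of the two parts of the diagram that it separates. This preserves the knot type and the signs of all other crossings, and it lowers the numbers of double points and of Seifert circles by one each. Neither $g$ nor the law of $K_P$ changes. We therefore assume that $P$ is \emph{reduced}, meaning that it has no nugatory double points.

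The Seifert graph of $P$ has a vertex for each Seifert circle and an edge for each double point. It is connected and has first Betti number $2g$. If exactly one double point is attached to one side of a Seifert circle, then that double point is nugatory. Hence all vertices have degree at least two, and each Seifert circle of degree two bounds a bigon of $P$. Since $2g\geq2$, the Seifert graph is not a cycle. It is thus a subdivision of a graph $\Gamma$ whose vertices have degree at least three. If $\Gamma$ has $N$ edges, then it has at most $2N/3$ vertices, so $2g\geq N/3+1$ and
\begin{equation}\label{eq:N}
2g\leq N\leq 6g.
\end{equation}
This count is well known; compare~\cite{SV}.

Each edge $v$ of $\Gamma$ corresponds to a row of $m_v\geq1$ double points joined by $m_v-1$ bigons that are Seifert circles. We enclose each row in a disc whose boundary meets $P$ in four points, and call this disc a \emph{box}. Collapsing the boxes turns $P$ into a connected $4$--regular plane graph $G$ with $N$ vertices.

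Let $x_v$ be the sum of the crossing signs in the box $v$. Adjacent crossings of opposite signs in a box cancel, so the knot type depends only on $x=(x_v)$. We denote it by $K(x)$ and put
\[f(x)=\nu(K(x)).\]
For the random knot $K_P$, the $x_v$ are independent and
\begin{equation}\label{eq:quarter}
\P(x_v>0)=\P(x_v<0)\geq\tfrac14.
\end{equation}
When a vertex set $A$ of $G$ is given, we write $f(z,y)$ for the value of $f$ at the point with coordinates $z$ on $A$ and $y$ outside $A$.

\begin{lemma}\label{lem:boxes}
\begin{enumerate}
\item[(a)] For every vertex $v$ of $G$, $\osc_{\{v\}}f\leq2$.
\item[(b)] For every vertex set $A$ of $G$, all $z,z'$ on $A$, and all $y,y'$ outside $A$,
\[|f(z,y)-f(z',y)-f(z,y')+f(z',y')|\leq3|\partial A|.\]
\item[(c)] If all $x_v$ are positive, then $K(x)$ is a positive knot of genus $g$. If all $x_v$ are negative, then $K(x)$ is a negative knot of genus $g$.
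\end{enumerate}
\end{lemma}
\begin{proof}
(a) The oriented smoothing of one crossing in the box is a saddle move. After it, the other crossings in the box can be removed by first Reidemeister moves, so the resulting link does not depend on $x_v$. Any two values of $x_v$ therefore give knots that are related by two saddle moves.

(b) If $\partial A$ is empty, then $A$ or its complement is empty and the left-hand side vanishes. Otherwise, let $\Sigma$ be a regular neighborhood of the boxes in $A$ together with the edges that have both endpoints in $A$. Its boundary meets $P$ in $|\partial A|$ points, and Lemma~\ref{lem:exchange} applies.

(c) After cancellation, each box contains at least one crossing and all crossings have the same sign. The Seifert graph of this diagram is again a subdivision of $\Gamma$, so its Seifert surface has genus $g$. For positive and negative diagrams, this surface has minimal genus~\cite{Cromwell}.
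\end{proof}

\subsection{Separators and the Hoeffding decomposition}
Lipton and Tarjan~\cite[Theorem~2]{LT} proved that, for every $r\geq1$, one can delete $O(N/\sqrt r)$ vertices from a planar graph with $N$ vertices so that each remaining component has at most $r$ vertices. If all degrees are at most $4$, then taking these components and the deleted vertices as parts gives the following.

\begin{lemma}\label{lem:sep}
There is an absolute constant $C_0$ such that, for every $r\geq1$, the vertex set of every planar graph with $N$ vertices of degree at most $4$ has a partition $\cR$ into parts of size at most $r$ with $\sum_{R\in\cR}|\partial R|\leq C_0N/\sqrt r$.\qed
\end{lemma}

Let $F$ be a function of independent, finitely valued random variables $x_v$. We write $\|\cdot\|$ for the $L^2$--norm and $\E_A$ for the expectation over the variables in $A$ only. The \emph{Hoeffding decomposition}~\cite{ES} is an orthogonal decomposition $F=\sum_SF_S$, indexed by the sets $S$ of variables, such that $\E_AF_S=F_S$ if $S\cap A=\emptyset$ and $\E_AF_S=0$ otherwise. We put
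\[D_A=F-\E_AF=\sum_{S\cap A\neq\emptyset}F_S,\qquad\text{so that}\qquad|D_A|\leq\osc_AF.\]
For a partition $\cR$ of the set of variables, let
\begin{equation}\label{eq:W}
W(\cR)=\sum_{R\in\cR}\|D_R\|^2=\sum_S\#\{R\in\cR:R\cap S\neq\emptyset\}\,\|F_S\|^2.
\end{equation}
Refining $\cR$ can only increase $W(\cR)$. Comparing the coefficients of each $\|F_S\|^2$ also gives
\begin{equation}\label{eq:ES}
\sum_{R\in\cR}\Var\E[F\mid x_R]\leq\Var F\leq W(\cR)
\end{equation}
and
\begin{equation}\label{eq:DA}
\|D_A\|^2\leq\sum_{v\in A}\|D_{\{v\}}\|^2\leq\frac14\sum_{v\in A}(\osc_{\{v\}}F)^2.
\end{equation}
The last step in~\eqref{eq:DA} holds because a random variable with values in an interval of length $\ell$ has variance at most $\ell^2/4$.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:main}
We keep the notation $g$, $N$, $G$, and $f$ of Section~\ref{sec:boxes}. The proof of~(ii) relies on Proposition~\ref{prop:variance}.

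\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply~\eqref{eq:DA} with $A$ the set of all vertices. Together with Lemma~\ref{lem:boxes}(a) and~\eqref{eq:N}, it gives $\Var f\leq N\leq6g$.

\emph{Proof of (i).} Let $r$ be the least positive integer with $r\geq(18C_0/a)^2$, and let $\cQ$ be the partition given by Lemma~\ref{lem:sep} for $G$ and $r$. By~\eqref{eq:N},
\begin{equation}\label{eq:cut}
3\sum_{Q\in\cQ}|\partial Q|\leq\frac{18C_0\,g}{\sqrt r}\leq ag.
\end{equation}
For $Q\in\cQ$, define
\[\gamma_Q=\min\bigl(f(z^+,y)-f(z^-,y)\bigr),\]
where the minimum is over all $z^+$ on $Q$ with positive entries, all $z^-$ on $Q$ with negative entries, and all $y$ outside $Q$. Choose minimizers $z^\pm$ for each $Q$, and combine them into two points $x^+$ and $x^-$.

By Lemma~\ref{lem:boxes}(c), $K(x^+)$ is a positive knot of genus $g$. So is the reversed mirror image of $K(x^-)$, which is the concordance inverse of $K(x^-)$. Therefore
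\[f(x^+)-f(x^-)\geq2ag.\]
Pass from $x^-$ to $x^+$ by changing one part of $\cQ$ at a time. By Lemma~\ref{lem:boxes}(b), the step at $Q$ raises $f$ by at most $\gamma_Q+3|\partial Q|$. With~\eqref{eq:cut}, we get
\[\sum_{Q\in\cQ}\gamma_Q\geq ag.\]

Now let $h_Q=\E[f\mid x_Q]$. Averaging over $y$ shows that $h_Q(z^+)-h_Q(z^-)\geq\gamma_Q$ for all positive $z^+$ and all negative $z^-$. By~\eqref{eq:quarter}, the events that $x_Q$ is positive and that $x_Q$ is negative each have probability at least $4^{-r}$. If $x'_Q$ is an independent copy of $x_Q$, then
\[\Var h_Q=\tfrac12\,\E\bigl(h_Q(x_Q)-h_Q(x_Q')\bigr)^2\geq16^{-r}\max(\gamma_Q,0)^2.\]
There are at most $6g$ parts. So~\eqref{eq:ES} and the Cauchy--Schwarz inequality yield
\[\Var f\geq16^{-r}\sum_{Q\in\cQ}\max(\gamma_Q,0)^2\geq16^{-r}\frac{(ag)^2}{6g}=\frac{16^{-r}a^2}{6}\,g.\]

\emph{Proof of (ii).} Fix $\epsilon>0$, take $\delta$ from Proposition~\ref{prop:variance}, and fix $r\geq1$ with $C_0/\sqrt r\leq\delta$. Let $\cQ$ be the partition given by Lemma~\ref{lem:sep} for $G$ and $r$. Fix any value $y$ of the vector $x$, and put
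\[f_Q(x_Q)=f(x_Q,y_{Q^c})\qquad\text{and}\qquad F=f-\sum_{Q\in\cQ}f_Q.\]
The random variables $f_Q$ are independent. By Lemma~\ref{lem:boxes}(a), $|f_Q-\E f_Q|\leq2r$.

Let $A\subseteq Q\in\cQ$. Changing the variables in $A$ affects only the terms $f$ and $f_Q$ of $F$. The resulting change of $F$ is an expression as in Lemma~\ref{lem:boxes}(b), in which the two values outside $A$ are $x_{A^c}$ and $(x_{Q\setminus A},y_{Q^c})$. Hence $\osc_AF\leq3|\partial A|$. Proposition~\ref{prop:variance}, applied to $F/3$, gives
\begin{equation}\label{eq:error}
\Var F\leq9\epsilon N\leq54\,\epsilon g.
\end{equation}

We apply this to $P_j$. By assumption there is $b>0$ with $\Var f\geq bg$ for all large $j$. Put
\[X_j=\frac{f-\E f}{\sqrt{\Var f}}\qquad\text{and}\qquad S_j=\frac{\sum_Q(f_Q-\E f_Q)}{\sqrt{\Var f}}.\]
By~\eqref{eq:error}, $\|X_j-S_j\|\leq\epsilon':=\sqrt{54\epsilon/b}$, and we may assume $\epsilon'\leq\frac12$. Since $\|X_j\|=1$, the norm of $S_j$ is within $\epsilon'$ of $1$. So the normalized sum $T_j=S_j/\|S_j\|$ satisfies $\|X_j-T_j\|\leq2\epsilon'$.

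The variable $T_j$ has variance one, and it is a sum of independent centered terms bounded by $4r/\sqrt{b\,g(P_j)}$. As $r$ does not depend on $j$, Lindeberg's theorem shows that $T_j$ converges in distribution to $\N(0,1)$. Thus, for every $t\in\R$,
\[\limsup_{j\to\infty}\bigl|\E\,e^{itX_j}-e^{-t^2/2}\bigr|\leq2\epsilon'|t|.\]
Since $\epsilon$ was arbitrary, $X_j$ converges in distribution to $\N(0,1)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:variance}}\label{sec:variance}
We first record that a sum of small independent terms cannot be close to a bounded random variable.

\begin{lemma}\label{lem:excess}
For every $\lambda>0$ there are $\theta,\eta>0$ with the following property. Let $Y$ have variance $u>0$ and be a finite sum of independent centered random variables, each bounded in absolute value by $\eta\sqrt u$. Then every random variable $Z$ with $|Z|\leq\lambda\sqrt u$ satisfies $\E(Y-Z)^2\geq\theta u$.
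\end{lemma}
\begin{proof}
Let $2\theta$ be the probability that a standard normal variable exceeds $\lambda+1$. By the Berry--Esseen theorem, the distribution function of $Y/\sqrt u$ differs from the standard normal one by at most an absolute constant times $\eta$. So if $\eta$ is small enough, then $Y>(\lambda+1)\sqrt u$ with probability at least $\theta$. On this event, $Y-Z\geq\sqrt u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Put $C_1=1+2C_0$. We find $\delta$ such that $\Var F\leq(2+8C_1)\epsilon N$. This suffices, since $C_1$ is an absolute constant. The idea is to compare the numbers $W(\cR)$ of~\eqref{eq:W} for a chain of nested partitions. If two consecutive ones are close, then both must be small.

\emph{Step 1: the partitions.} Take $\theta$ and $\eta$ from Lemma~\ref{lem:excess} for $\lambda=\epsilon^{-3/2}$, and fix an integer $k\geq4(1+\theta^{-1})/\epsilon$. Define
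\[r_0=1,\qquad\rho_i=\frac{16r_i^2}{\epsilon\eta^2},\qquad r_{i+1}=\max\Bigl(4r_i,\frac{\rho_i^2}{\epsilon^2}\Bigr),\qquad\delta=\frac1{\sqrt{r_k}}.\]
All these numbers depend only on $\epsilon$.

Put $\cR_{k+1}=\cQ$. For $i=k,k-1,\dots,0$, obtain $\cR_i$ by applying Lemma~\ref{lem:sep} with $r=r_i$ to the subgraph induced on each part of $\cR_{i+1}$. Then $\cR_i$ refines $\cR_{i+1}$, its parts have size at most $r_i$, and
\begin{equation}\label{eq:boundary}
\sum_{R\in\cR_i}|\partial R|\leq\delta N+\sum_{j=i}^k\frac{C_0N}{\sqrt{r_j}}\leq\frac{C_1N}{\sqrt{r_i}}.
\end{equation}
Every part $R$ of every $\cR_i$ lies in a part of $\cQ$. Single vertices have $\osc_{\{v\}}F\leq4$, so the hypothesis and~\eqref{eq:DA} give
\begin{equation}\label{eq:DR}
|D_R|\leq|\partial R|\leq4|R|\qquad\text{and}\qquad\|D_R\|^2\leq4|R|.
\end{equation}
In particular, $4N\geq W(\cR_0)\geq\dots\geq W(\cR_k)\geq0$. Hence there is $i<k$ with
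\begin{equation}\label{eq:pigeon}
W(\cR_i)-W(\cR_{i+1})\leq4N/k.
\end{equation}
From now on we write $\cA=\cR_i$, $\cR=\cR_{i+1}$, $\rho=\rho_i$, and $r=r_{i+1}$.

\emph{Step 2: approximation by independent sums.} For $R\in\cR$ and $A\in\cA$ with $A\subseteq R$, put
\[Y_A=\E_{R\setminus A}D_A=\sum_{\emptyset\neq S\cap R\subseteq A}F_S\qquad\text{and}\qquad Y^R=\sum_{A\in\cA,\,A\subseteq R}Y_A.\]
Then $D_R-Y^R$ is the sum of the $F_S$ over all $S$ that meet at least two parts of $\cA$ inside $R$. In particular, it is orthogonal to $Y^R$. For a given $S$, the number of $R$ for which this happens is at most the number of parts of $\cA$ met by $S$ minus the number of parts of $\cR$ met by $S$. By~\eqref{eq:W} and~\eqref{eq:pigeon},
\begin{equation}\label{eq:close}
\sum_{R\in\cR}\|D_R-Y^R\|^2\leq W(\cA)-W(\cR)\leq4N/k.
\end{equation}
The function $Y_A$ depends only on the variables in $A$ and those outside $R$, and $\E_AY_A=0$. So, conditionally on the variables outside $R$, the $Y_A$ with $A\subseteq R$ are independent and centered. By~\eqref{eq:DR}, they are bounded by $4r_i$.

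\emph{Step 3: regular parts.} Call $R\in\cR$ \emph{regular} if $|R|\geq\rho$ and $|\partial R|\leq\epsilon^{-1}\sqrt{|R|}$. For such an $R$, let $U=\E_R\bigl[(Y^R)^2\bigr]$ be the variance of $Y^R$ conditional on the variables outside $R$. Whenever $U\geq\epsilon|R|$, we have
\[|Y_A|\leq4r_i=\eta\sqrt{\epsilon\rho}\leq\eta\sqrt U\qquad\text{and}\qquad|D_R|\leq\epsilon^{-1}\sqrt{|R|}\leq\lambda\sqrt U.\]
Lemma~\ref{lem:excess}, applied to the conditional law, then gives $\E_R\bigl[(Y^R-D_R)^2\bigr]\geq\theta U$. So in every case
\[U\leq\epsilon|R|+\theta^{-1}\E_R\bigl[(Y^R-D_R)^2\bigr].\]
Taking expectations and using $\|D_R\|^2=\|Y^R\|^2+\|D_R-Y^R\|^2$, we obtain
\[\|D_R\|^2\leq\epsilon|R|+(1+\theta^{-1})\|D_R-Y^R\|^2.\]
By~\eqref{eq:close} and the choice of $k$, the regular parts contribute at most $2\epsilon N$ to $W(\cR)$.

\emph{Step 4: the other parts.} If $|\partial R|>\epsilon^{-1}\sqrt{|R|}$, then~\eqref{eq:DR} gives
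\[\|D_R\|^2\leq4|R|\leq4\sqrt r\sqrt{|R|}\leq4\epsilon\sqrt r\,|\partial R|.\]
If $|R|<\rho$, then~\eqref{eq:DR} and $\rho\leq\epsilon\sqrt r$ give
\[\|D_R\|^2\leq|\partial R|^2\leq4\rho\,|\partial R|\leq4\epsilon\sqrt r\,|\partial R|.\]
By~\eqref{eq:boundary}, each of these two kinds of parts contributes at most $4C_1\epsilon N$ to $W(\cR)$. Altogether,~\eqref{eq:ES} yields $\Var F\leq W(\cR)\leq(2+8C_1)\epsilon N$.
\end{proof}

\section{Examples: torus projections and uniformly random diagrams}\label{sec:examples}
We begin with the projections $P_{p,q}$. What has to be added to Theorem~\ref{thm:general} is the convergence of the variance.

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Let $\nu$ be $-\sigma$, $s$, or $2\tau$. Each changes sign under mirroring, so $\nu(K_{P_{p,q}})$ has mean zero. The projection $P_{p,q}$ has $N=(p-1)q$ double points and genus $(p-1)(q-1)/2$. We regard it as a $4$--regular plane graph, and let $f(x)$ be the value of $\nu$ for the crossing signs $x$. By Theorem~\ref{thm:general}, it suffices to show that $\Var f/N$ converges as $\min(p,q)\to\infty$. The limit is then positive by part~(i).

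Label the letter $a_i$ in the $j$th factor of the braid by $(i+j,j)$. For $1<i<p-1$, the two edges leaving $(u,j)$ lead to $(u+1,j)$ and $(u,j+1)$. So away from the first and last generator, $P_{p,q}$ is a square grid in which all horizontal lines have the same orientation, and so do all vertical lines. Fix $\ell$. For large $p$ and $q$, we can choose $M$ disjoint $\ell\times\ell$ squares of this grid, each with $4\ell$ boundary edges, that cover all but $O(\ell(p+q))$ double points. In particular, $\ell^2M/N\to1$. Let $\cQ$ consist of these squares and the remaining single double points.

Given $\epsilon>0$, take $\delta$ from Proposition~\ref{prop:variance} and fix $\ell\geq8/\delta$. For large $p$ and $q$,
\[\sum_{Q\in\cQ}|\partial Q|\leq4\ell M+4(N-\ell^2M)\leq\delta N.\]
Fix one knot diagram that contains such an oriented $\ell\times\ell$ square. Let $h(z)$ be the value of $\nu$ on this diagram when the crossings in the square are given the signs $z$. The function $h$ does not depend on $p$ and $q$. Put
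\[F=f-\sum_{\text{squares }Q}h(x_Q).\]
If $A$ is a subset of a square, then Lemma~\ref{lem:exchange}, applied to $P_{p,q}$ and the fixed diagram, gives $\osc_AF\leq3|\partial A|$. If $A$ is one of the remaining double points, then $\osc_AF\leq2\leq3|\partial A|$. So $\Var F\leq9\epsilon N$ by Proposition~\ref{prop:variance}. The terms $h(x_Q)$ are independent and identically distributed, hence
\[\Bigl|\sqrt{\Var f/N}-\sqrt{M\Var h/N}\Bigr|\leq3\sqrt\epsilon.\]
Both the upper and the lower limit of $\sqrt{\Var f/N}$ are therefore within $3\sqrt\epsilon$ of $\sqrt{\Var h}/\ell$. Since $\epsilon$ was arbitrary, they agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
A uniformly random rooted knot diagram consists of a uniformly random rooted projection $P$ and independent fair crossing signs. Chapman's pattern theorem~\cite[Section~3]{Chapman} provides $b>0$ such that, with probability tending to one, the diagram contains at least $bn$ disjoint copies of a fixed knotted one-string tangle. In that case $g(P)\geq g(K_n)\geq bn$, because the genus is additive under connected sum.

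Theorem~\ref{thm:sig} holds for every sequence of projections. So the convergence in~\eqref{eq:clt} is uniform over all projections of genus at least $bn$. Conditioning on $P$ shows that $\sigma(K_n)/\sqrt{v_n}$ converges in distribution to $\N(0,1)$. (We give this ratio any value when $v_n=0$.) Moreover, $v_n\geq cbn$ with probability tending to one, which gives the lower bound on $\E|\sigma(K_n)|$. The upper bound follows from $v_n\leq6g(P)\leq3n$.
\end{proof}

Two simple families show that the hypotheses of the theorems are needed. The standard projections of twist knots are reduced and have arbitrarily many double points, but they have genus one. So the genus in Theorem~\ref{thm:sig} cannot be replaced by the number of double points. Next, let $P$ be a connected sum of trefoil projections, so that $K_P$ is a connected sum of trefoils and unknots. The Levine--Tristram signature at $e^{2\pi i/7}$ is admissible and vanishes on all these knots. So admissibility alone does not imply the lower bound in Theorem~\ref{thm:general}(i).

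\appendix
\section{Reduction of Theorem~\ref{thm:sig} to Theorem~\ref{thm:general}}
We use the convention that positive knots have negative signature. We need $-\sigma\geq a\,g$ on positive knots for some $a>0$, which is~\cite[Theorem~2]{BDL} with $a=\frac1{12}$. For completeness, we give a short variant of that proof. The resulting constant also appears in work of Ito and Stoimenow~\cite{IS}.

\begin{lemma}\label{lem:positive}
Every positive knot $K$ satisfies $-\sigma(K)\geq g(K)/6$.
\end{lemma}
\begin{proof}
We may assume that $K$ is non-trivial. Take a reduced positive diagram with $n$ crossings. It has $n+2$ faces and $n+1-2g(K)$ Seifert circles~\cite{Cromwell}. Call a corner at a crossing an \emph{end corner} if its two edges both point towards the crossing or both point away from it, and a \emph{side corner} otherwise. Each crossing $c$ has two opposite end corners, in faces $\phi_c$ and $\phi_c'$, and two opposite side corners, in faces $\psi_c$ and $\psi_c'$. Consider the quadratic form
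\[q(u)=\sum_c\Bigl(\bigl(u(\phi_c)-u(\phi_c')\bigr)^2-\bigl(u(\psi_c)-u(\psi_c')\bigr)^2\Bigr).\]
It is defined on the $n$--dimensional space of real functions $u$ on the faces, modulo the functions that are constant on each checkerboard color. Up to an overall sign, $q$ is the direct sum of the two Goeritz forms, so it is non-degenerate. Adding the formulas of Gordon and Litherland~\cite{GL} for the two checkerboard surfaces gives
\[-2\sigma(K)=\sign(q)+n;\]
see~\cite[Theorem~4]{GreeneLiechti}. Hence $-\sigma(K)\geq d$ whenever $q$ is non-negative on a subspace of dimension $d$.

Let $e(\phi)$ and $b(\phi)$ be the numbers of end corners and side corners of a face $\phi$. The number $e(\phi)$ is even, since the orientation of the boundary of $\phi$ reverses exactly at the end corners. A face with $e=0$ is bounded by a Seifert circle, and it has $b\geq2$ because the diagram is reduced. So at least $2g(K)+1$ faces have $e\geq2$.

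Call a face \emph{good} if $e\geq2$ and $b\leq2$. All faces with $b\leq1$ are good. Since
\[\sum_\phi\bigl(2-b(\phi)\bigr)=2(n+2)-2n>0,\]
the number of faces with $b\geq3$ is at most twice the number of faces with $b\leq1$. Therefore at least $(2g(K)+1)/3$ faces are good.

Join two faces if they occupy opposite corners at some crossing. This gives the two Tait graphs, which are planar and have no loops. By the four color theorem, there is a set of at least $(2g(K)+1)/12$ good faces no two of which are joined. Their indicator functions are pairwise orthogonal for $q$, and $q$ takes the value $e-b\geq0$ on each of them. They are linearly independent in the quotient space, since the set misses a face of each color. Thus $-\sigma(K)\geq(2g(K)+1)/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
The invariant $-\sigma$ is admissible, and $\E\,\sigma(K_P)=0$. By Lemma~\ref{lem:positive}, Theorem~\ref{thm:general} gives both bounds on the variance, and it gives~\eqref{eq:clt} whenever $g(P_j)\to\infty$.

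Conversely, suppose that $g(P_j)\leq g_0$ along a subsequence. There $\sigma(K_{P_j})$ is an even integer of absolute value at most $2g_0$, so it takes some value with probability at least $1/(2g_0+1)$. No rescaling of these random variables can converge to a continuous distribution, so~\eqref{eq:clt} fails.
\end{proof}

\end{document}
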